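\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Grb}{\ol{\mathrm{Gr}}{}}
\newcommand{\Sb}{\ol{S}{}^0}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\BunNb}{\ol{\mathrm{Bun}}_N}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ICs}{\mathrm{IC}^{\frac{\infty}{2}}}
\newcommand{\Shv}{\on{Shv}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Maps}{\on{Maps}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
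\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CV}{\mathcal V}
\newcommand{\BP}{\mathbb P}
\newcommand{\sfe}{\mathsf e}
\newcommand{\crho}{\check\rho}
\newcommand{\Lpos}{\Lambda^{\mathrm{pos}}}
\newcommand{\ppart}{(\!(t)\!)}
\newcommand{\qqart}{[\![t]\!]}

\begin{document}

\title[The semi-infinite IC sheaf by retraction]
{The semi-infinite IC sheaf and Drinfeld's compactification: a proof by retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gaitsgory proved that the semi-infinite IC sheaf on the affine Grassmannian is the pullback of the IC sheaf of
Drinfeld's compactification. We give a short proof, by showing that on each finite-dimensional piece
the pullback is a retract of one term of the colimit defining the semi-infinite IC sheaf.
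No Zastava spaces, hyperbolic localization or computation of fibers are needed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The goal}

\sssec{}

For an irreducible variety or algebraic stack $Z$, put $\CI_Z:=\IC_Z[\dim Z]$. With this shift, $\CI_Z$
is the dualizing sheaf on the smooth locus.

Let $\Gr$ be the affine Grassmannian of a group $G$, and $\Sb\subset\Gr$ the closure of the $N\ppart$-orbit of the
unit point. It is the increasing union of the translated Schubert varieties $Y_\lambda=t^{-\lambda}\cdot\Grb^\lambda$.
In \cite{Ga1}, D.~Gaitsgory defined the semi-infinite IC sheaf $\ICs$ as the colimit of the sheaves $\CI_{Y_\lambda}$.

\sssec{}

A complete curve $X$ with a point $x$ gives a map $\pi$ from $\Sb$ to Drinfeld's compactification $\BunNb$.
The main theorem of \cite{Ga1} (Theorem 3.2.2 there) is a canonical isomorphism
\begin{equation} \label{e:intro}
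\colim_\lambda\, \CI_{Y_\lambda}\simeq \pi^!(\CI_{\BunNb}).
\end{equation}
We give a simpler proof of it, for the same groups, curves, ground fields and sheaf theories.

\ssec{Relation to earlier work}

\sssec{}

The proof in \cite{Ga1} shows that both sides of \eqref{e:intro} are $N\ppart$-equivariant and compares their
$*$-restrictions to the orbits. Braden's theorem moves this comparison to the central fibers of the Zastava spaces.
Factorization relates the IC sheaves of these spaces to that of $\BunNb$, and the computation of
\cite[Sect.~5]{BFGM} finishes the argument.

\medskip

A second proof, in \cite{Ga2}, avoids that computation. It passes to the Ran space, defines t-structures on local and global
semi-infinite categories, and proves that pullback is t-exact by applying Braden's theorem to the Ran Grassmannian and to
the Zastava space. Hayash \cite{Ha} obtains the Ran version through t-structures on compactified Zastava spaces.
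Dhillon and Lysenko \cite{DL} extend the methods of \cite{Ga1} to parabolic subgroups. Achar, Dhillon and Riche \cite{ADR}
treat modular coefficients; they keep the structure of the proof of \cite{Ga1}, and replace the input from \cite{BFGM} by
arguments inspired by \cite{FFKM}.

\sssec{}

The proof below uses no Zastava spaces, Ran space, Braden's theorem or semi-infinite category. It never establishes the
equivariance of either side. All it needs to know about the fibers of $\CI_{\BunNb}$ is a lower bound on their degrees, which
comes from the definition of an IC sheaf.

In exchange, it uses the decomposition theorem and de Jong's alterations. So it needs coefficients of characteristic $0$,
as does \cite{Ga1}, and it does not recover the modular theorem of \cite{ADR}.

\ssec{How does the proof go?}

\sssec{}

A map of varieties $f:Z\to Z'$ whose image meets the smooth locus induces, non-canonically, a map $\CI_Z\to f^!(\CI_{Z'})$
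that is generically the identity. If $\pi$ had sections locally in the smooth topology, this would make
$\CI_{\BunNb}$ locally a retract of a pullback of some $\CI_{Y_\lambda}$.

There are no such sections, because points in the image of $\pi$ can be degenerate only at $x$. But sections do exist
once $x$ is allowed to split into $m$ moving points. The cost is that $\CI_{Y_\lambda}$ gets replaced by an $m$-fold
convolution, and a dimension count shows that the extra summands of this convolution do not contribute.

It follows that on each $Y_\nu$ the right-hand side of \eqref{e:intro} is a retract of some $\CI_{Y_\lambda}$
(Proposition~\ref{p:split}). The theorem is a formal consequence.

\sssec{}

Three ingredients are borrowed. The existence of the maps $\CI_Z\to f^!(\CI_{Z'})$ is due to Barthel, Brasselet, Fieseler,
Gabber and Kaup \cite{BBFGK}; we include Weber's proof \cite{We}, with alterations in place of resolutions.
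Regluing at an auxiliary point, used in Lemma~\ref{l:bound}, comes from \cite{FGV} and \cite[Sect.~3.8]{Ga1}.
Finally, letting $x$ move is the theme of \cite{Ga2}, where the Ran version of $\pi$ is shown to be universally homologically
contractible; Lemma~\ref{l:section} is an elementary relative of that theorem.
The step that we have not seen elsewhere is the retraction argument.

\ssec{Background and conventions}

\sssec{}

The ground field $k$ is algebraically closed. As in \cite{Ga1}, $\Shv$ is one of three sheaf theories, with coefficients in an
algebraically closed field $\sfe$ of characteristic $0$: ind-constructible $\ol{\mathbb Q}_\ell$-sheaves, ind-constructible sheaves in the analytic topology
if $k=\mathbb C$, or D-modules if $\on{char}(k)=0$. In the last case ``constructible'' means bounded holonomic.

Sheaves do not see nilpotents, so all moduli spaces carry the reduced structure. A \emph{variety} is an integral
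quasi-projective scheme. We write $\omega$ for the dualizing sheaf and $\CK|_Z$ for $!$-restriction. On a smooth space of
dimension $n$, a lisse complex in perverse degree $j$ has $*$-fibers in degree $j-n$ and $!$-fibers in degree $j+n$.

\sssec{}

Following \cite[Sect.~2.3]{Ga1}, we take $G$ semi-simple and simply connected, with a Borel subgroup $B=TN$. We denote by
$\Lambda^+$ the dominant coweights, by $\Lpos$ the sums of positive coroots, and by $2\crho$ the sum of the positive roots.
The set $\Lambda^+$ is filtered for the order
$$\nu\leq\lambda\ \Leftrightarrow\ \lambda-\nu\in\Lambda^+,$$
and ``large'' refers to this order. We fix a smooth connected projective curve $X$ of genus $g$, a point $x\in X$,
and a formal coordinate $t$ at $x$.

\sssec{}

An \emph{alteration} is a proper, surjective, generically finite map of varieties. We use three general theorems.

\smallskip

\noindent(i) \cite[Theorem 4.1]{dJ} Every variety has an alteration with smooth source.

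\smallskip

\noindent(ii) \cite[Th\'eor\`eme 6.2.5]{BBD} For a proper map of varieties $p:Z\to Z'$, the complex $p_*(\IC_Z)$ is a direct sum of
shifted irreducible perverse sheaves. (As usual, this holds for $\ell$-adic sheaves over any $k$ by spreading out, and for D-modules by the
Riemann--Hilbert correspondence and the Lefschetz principle.)

\smallskip

\noindent(iii) \cite[Lemme 1.5]{Jo} Every variety carries a torsor under a vector bundle whose total space is affine.

\section{The local and the global sheaf}

\ssec{Recollections on the affine Grassmannian}

\sssec{}

Let $\Gr=G\ppart/G\qqart$. For $\eta\in\Lambda^+$, the orbit $\Gr^\eta=G\qqart\cdot t^\eta$ has dimension
$\langle\eta,2\crho\rangle$, and its closure $\Grb^\eta$ is the union of the $\Gr^\theta$ with $\eta-\theta\in\Lpos$.
For a coweight $\mu$, put $S^\mu=N\ppart\cdot t^\mu$. The closure $\Sb$ of $S^0$ is the union of the $S^\mu$ with $\mu\in-\Lpos$,
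and $S^0$ is open in it. We need two facts from \cite{MV} (see also \cite[Sect.~5]{Zhu}).

\medskip

\noindent(MV1) If $S^\mu\cap\Gr^\eta$ is non-empty, then $\eta-\mu\in\Lpos$ and the intersection has dimension
$\langle\eta+\mu,\crho\rangle$. For $\mu=\eta$ it is the affine space $N\qqart\cdot t^\eta$.

\medskip

\noindent(MV2) The $m$-th convolution power of $\IC_{\Grb^\xi}$ is the direct sum of one copy of $\IC_{\Grb^{m\xi}}$ and of
sheaves $\IC_{\Grb^\eta}$ with $0\neq m\xi-\eta\in\Lpos$.

\sssec{} \label{sss:Y}

For $\lambda\in\Lambda^+$, put
$$Y_\lambda:=t^{-\lambda}\cdot\Grb^\lambda,\qquad Y^\circ_\lambda:=Y_\lambda\cap S^0=t^{-\lambda}N\qqart\, t^\lambda\cdot 1.$$
By (MV1), $Y_\lambda$ lies in $\Sb$, and $Y^\circ_\lambda$ is an affine space, open and dense in $t^{-\lambda}\cdot\Gr^\lambda$.
For $\nu\leq\lambda$ we have $Y^\circ_\nu\subset Y^\circ_\lambda$, and hence $Y_\nu\subset Y_\lambda$.

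A geometric point $n\cdot t^\mu$ of $\Sb$ lies in $Y_\lambda$ as soon as $\lambda+\mu$ is dominant and
$t^\lambda nt^{-\lambda}\in N\qqart$. Applying this to generic points of subvarieties, we get $\Sb=\colim_\lambda Y_\lambda$.

\sssec{} \label{sss:transition}

For $\lambda,\eta\in\Lambda^+$ with $\lambda-\eta\in\Lpos$, define objects of $\Shv(\Sb)$, supported on $Y_\lambda$, by
$$\CA_{\lambda,\eta}:=t^{-\lambda}\cdot\IC_{\Grb^\eta}[\langle\lambda,2\crho\rangle],\qquad
\CA_\lambda:=\CA_{\lambda,\lambda}=\CI_{Y_\lambda}.$$
For $\lambda=\nu+\xi$ with $\nu,\xi\in\Lambda^+$, the transition map $\tau_{\nu,\lambda}:\CA_\nu\to\CA_\lambda$ of
\cite[Sect.~2.3]{Ga1} is the translate by $t^{-\lambda}$ of the composite
$$\delta_{t^\xi}\star\CI_{\Grb^\nu}\to\CI_{\Grb^\xi}\star\CI_{\Grb^\nu}\to\CI_{\Grb^\lambda}.$$
The first arrow comes from the identification of the $!$-fiber of $\CI_{\Grb^\xi}$ at the smooth point $t^\xi$ with $\sfe$.
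The second is the projection onto the top summand, normalized by highest weight vectors. That is, it is the identity over $\Gr^\lambda$,
where the convolution map is an isomorphism. Thus $\tau_{\nu,\lambda}|_{Y^\circ_\nu}$ is the identity of $\omega_{Y^\circ_\nu}$.

By definition,
$$\ICs:=\colim_{\lambda\in\Lambda^+}\,\CA_\lambda.$$
(The maps $\tau_{\nu,\lambda}$ form a diagram in the $\infty$-category $\Shv(\Sb)$ in a unique way, by Corollary~\ref{c:rigid}(b) below.)

\ssec{Recollections on Drinfeld's compactification}

\sssec{}

The stack $\BunNb$ (see \cite[Sect.~1]{BG}, \cite{FGV}) classifies pairs $(\CP,\kappa)$. Here $\CP$ is a $G$-bundle on $X$, and
$\kappa$ is a section of the associated bundle with fiber the affine closure $\ol{G/N}$, which generically lands in $G/N$.
Equivalently, $\kappa$ is a system of non-zero sections $\kappa^{\check\lambda}$ of the bundles $\CV^{\check\lambda}_\CP$ associated with the Weyl
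modules, subject to the Pl\"ucker relations. Away from the zeros of these sections, $\kappa$ is a reduction of $\CP$ to $N$.

This stack is algebraic and locally of finite type. It contains $\Bun_N$ as a smooth, connected, dense open substack, of dimension
$$d:=(g-1)\cdot\dim(N).$$

\sssec{} \label{sss:strata}

A point of $\Gr$ is a $G$-bundle on $X$ trivialized on $X-x$. The highest weight vectors give sections $\kappa^{\check\lambda}$ on $X-x$.
On $S^\mu$ they have order $-\langle\mu,\check\lambda\rangle$ at $x$, so they are regular exactly on $\Sb$. This defines
$$\pi:\Sb\to\BunNb.$$

The map $\pi$ sends $S^\mu$ to the locally closed substack $\CB_\mu$ on which the divisor of each $\kappa^{\check\lambda}$ is
$-\langle\mu,\check\lambda\rangle\cdot x$. This substack classifies $B$-bundles whose induced $T$-bundle is identified with the twist of
the trivial one by $-\mu\cdot x$. It is smooth, and by Riemann--Roch
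$$\dim(\CB_\mu)=d+\langle\mu,2\crho\rangle.$$
We have $\CB_0=\Bun_N$.

\ssec{Statement of the theorem}

\sssec{}

Put
$$\CF:=\pi^!(\CI_{\BunNb})=\pi^!(\IC_{\BunNb})[(g-1)\cdot\dim(N)].$$
Note that $\CF|_{S^0}=\omega_{S^0}$.

\begin{thm}[Gaitsgory] \label{t:main}
There is a unique map $\phi:\ICs\to\CF$ such that, for every $\lambda$, the composite $\CA_\lambda\to\ICs\to\CF$ restricts
to the identity of $\omega$ on $Y^\circ_\lambda$. This map is an isomorphism.
\end{thm}

\sssec{}

In \cite{Ga1} the map $\pi$ is extended to $\Gr$ by allowing $\kappa$ to have poles at $x$. By base change, this just extends $\CF$ by zero.
The map built in \cite[Sect.~3.4]{Ga1} has the normalization stated above, so it is our $\phi$.

\section{Digression: functoriality of IC sheaves}

\ssec{Traces}

\sssec{}

Let $f:Z\to Z'$ be a map from a variety to a variety or to $\BunNb$. Call $f$ \emph{admissible} if it sends the generic point
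into the smooth locus $Z'^{\,\mathrm{sm}}$. In this case a map
$$u:\CI_Z\to f^!(\CI_{Z'})$$
restricts on $Z^{\mathrm{sm}}\cap f^{-1}(Z'^{\,\mathrm{sm}})$ to an endomorphism of $\omega$, that is, to a scalar $c(u)\in\sfe$.
We call $u$ a \emph{trace} for $f$ if $c(u)=1$.

If two maps and their composite are admissible, then $c$ is multiplicative; in particular, traces compose.
If $f$ is smooth, then $\CI_Z=f^!(\CI_{Z'})$. If $f$ is proper, we also view $u$ as a map $f_*(\CI_Z)\to\CI_{Z'}$.

\begin{lem} \label{l:alteration}
An alteration $p:Z\to Z'$ has a trace, and every trace $p_*(\CI_Z)\to\CI_{Z'}$ has a right inverse.
\end{lem}

\begin{proof}
By the decomposition theorem, $p_*(\IC_Z)=M\oplus M'$, where $M$ collects the summands with support $Z'$ and $M'$ the others.
Choose a dense open $V\subset Z'$ such that $V$ and $p^{-1}(V)$ are smooth, $p$ is finite over $V$, and $M'|_V=0$.
Then $M|_V$ is perverse. So $M$ is a semi-simple perverse sheaf, and is the intermediate extension of $M|_V$.

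The counit $p_*(\omega_{p^{-1}(V)})\to\omega_V$ therefore extends, after a shift, to a map $M\to\IC_{Z'}$. Taking zero on $M'$, we get a trace.
Any trace is non-zero over $V$, and hence on $M$. A non-zero map from the semi-simple $M$ to the irreducible $\IC_{Z'}$
has a right inverse.
\end{proof}

\begin{prop}[\cite{BBFGK}, \cite{We}] \label{p:trace}
Every admissible map of varieties $f:Z\to Z'$ has a trace.
\end{prop}

\begin{proof}
Choose an alteration $p':\wt Z'\to Z'$ with $\wt Z'$ smooth. Take the closure of a closed point in the generic fiber of
$Z\times_{Z'}\wt Z'\to Z$, and alter it to a smooth variety $\wt Z$. We get an alteration $p:\wt Z\to Z$ and a map
$\wt f:\wt Z\to\wt Z'$ with $f\circ p=p'\circ\wt f$.

Applying $\wt f^!$ to a trace for $p'$ gives a trace $\omega_{\wt Z}\to p^!f^!(\CI_{Z'})$, that is, a map
$v:p_*(\omega_{\wt Z})\to f^!(\CI_{Z'})$. Let $u:p_*(\omega_{\wt Z})\to\CI_Z$ be a trace for $p$, with right inverse $s$.
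Over a dense open subset of $Z$, both $u$ and $v$ are the counit $p_*(\omega)\to\omega$. Hence $v\circ s$ is a trace for $f$.
\end{proof}

\ssec{Maps to Drinfeld's compactification}

\sssec{}

To apply this to the stack $\BunNb$, we pass through a chart.

\begin{lem} \label{l:chart}
A map from a projective variety $Z$ to $\BunNb$ factors as a closed embedding $Z\to U_0$ into a variety, followed by a
smooth map $U_0\to\BunNb$.
\end{lem}

\begin{proof}
Embed $G$ in $\GL_n$, so that each $b\in\BunNb$ gives a vector bundle $E_b$ of degree $0$ on $X$. The map $\BunNb\to\Bun_{\GL_n}$
is quasi-affine and of finite type. Indeed, it classifies sections over $X$ of a bundle with the affine fiber $\GL_n\times^G\ol{G/N}$,
subject to an open condition.

Let $E$ be the resulting bundle on $Z\times X$. By Serre's theorems, we can choose a projective embedding $Z\subset\BP$ and integers $j,s$
such that $E\otimes(\CO(1)\boxtimes\CO(jx))$ is generated by $s$ sections, and $H^1(X,E_z(jx))=0$ for all $z\in Z$.
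Let $U_0$ classify the following data: a point $b\in\BunNb$ with $H^1(X,E_b(jx))=0$, a line $l\in\BP$, and a surjection
$$\CO_X^{\oplus s}\to E_b(jx)\otimes l^{-1}.$$

Then $U_0$ is open in a vector bundle over an open substack of $\BunNb\times\BP$. So it is integral, and smooth over $\BunNb$.
It is also quasi-affine and of finite type over the product of $\BP$ with a Quot scheme of $\CO_X^{\oplus s}$, so it is a variety.
The $s$ sections define a lift $Z\to U_0$. It is a closed embedding because $Z\to\BP$ is one.
\end{proof}

Together with Proposition~\ref{p:trace}, this gives:

\begin{cor} \label{c:trace}
Every admissible map from a projective variety to $\BunNb$ has a trace.
\end{cor}

\section{The comparison map}

In this section we construct $\phi$, and reduce Theorem~\ref{t:main} to a splitting statement.

\ssec{Two estimates}

\begin{lem} \label{l:bound}
Let $\CK$ be $\CF$ or one of the $\CA_\lambda$. For $\mu\neq0$, the $!$-fiber of $\CK$ at any $k$-point $y\in S^\mu$
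lies in degrees $>\langle\mu,2\crho\rangle$.
\end{lem}

\begin{proof}
Let $\CK=\CA_\lambda$. We may assume that $y\in t^{-\lambda}\cdot\Gr^\eta\subset Y_\lambda$. If $\eta=\lambda$, the fiber lies in degree
$0>\langle\mu,2\crho\rangle$. Otherwise it lies in degrees $>\langle\eta-\lambda,2\crho\rangle$, by the definition of an IC sheaf.
This suffices, since $\eta-\lambda-\mu\in\Lpos$ by (MV1).

\medskip

Let $\CK=\CF$. The complex $\IC_{\BunNb}|_{\CB_\mu}$ lies in perverse degrees $>0$, and is lisse on a dense open substack. At a $k$-point
$b_1$ of that substack, the $!$-fiber of $\CI_{\BunNb}$ thus lies in degrees $>\dim(\CB_\mu)-d=\langle\mu,2\crho\rangle$.
It remains to see that the fiber at $b_2:=\pi(y)$ is the same.

Pick a point $z\neq x$ with a formal coordinate $t_z$. The twisted $N$-bundles $b_1$ and $b_2$ are isomorphic on the affine curve $X-z$.
Trivialize the two $N$-bundles on the formal disc at $z$. For $\xi$ large, the isomorphism is then given near $z$ by an element of the group
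$$N':=t_z^{-\xi}\,N[\![t_z]\!]\,t_z^{\xi}\supset N[\![t_z]\!].$$
Let $\CH$ classify pairs of points of $\BunNb$ having no zero at $z$, together with an isomorphism on $X-z$ given at $z$ by an element of $N'$.
By Beauville--Laszlo gluing, each of the two projections $\CH\to\BunNb$ is a fibration over an open substack, with fiber the affine space
$N'/N[\![t_z]\!]$. So both pull $\CI_{\BunNb}$ back to $\CI_\CH$. As $(b_1,b_2)$ lifts to $\CH$, the two fibers agree.
\end{proof}

\begin{lem} \label{l:rigid}
Let $\CK$ be as in Lemma~\ref{l:bound}, and let $i\leq0$. A map $\CA_{\nu,\eta}\to\CK[i]$ whose restriction to $Y^\circ_\nu$ is zero
is itself zero.
\end{lem}

\begin{proof}
By adjunction we may work on $Y_\nu$, where both complexes are constructible. Stratify $Y_\nu-Y^\circ_\nu$ by smooth varieties $Z$,
each contained in some $S^\mu\cap t^{-\nu}\cdot\Gr^\theta$ with $\mu\neq0$, such that the $*$-restriction $\CA_Z$ of $\CA_{\nu,\eta}$ and the
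$!$-restriction $\CK|_Z$ are lisse. By d\'evissage it suffices to show that $\Hom(\CA_Z,\CK|_Z[i])=0$.

Put $n=\dim(Z)$. The $*$-fibers of $\CA_Z$ lie in degrees $\leq-\langle\theta+\nu,2\crho\rangle$, so $\CA_Z$ lies in perverse degrees
$\leq n-\langle\theta+\nu,2\crho\rangle$. By Lemma~\ref{l:bound}, $\CK|_Z[i]$ lies in perverse degrees $>\langle\mu,2\crho\rangle-n$.
Finally, (MV1) gives $n\leq\langle\theta+\nu+\mu,\crho\rangle$, that is,
$$n-\langle\theta+\nu,2\crho\rangle\leq\langle\mu,2\crho\rangle-n.$$
So there are no non-zero maps.
\end{proof}

\ssec{Construction of $\phi$}

\sssec{}

The maps $\pi:Y_\nu\to\BunNb$ and $Y_\nu\to Y_\lambda$, for $\nu\leq\lambda$, are admissible. So a map from $\CA_\nu$ to $\CF$ or to $\CA_\lambda$
has a scalar $c$, which can be read off on $Y^\circ_\nu$.

\begin{cor} \label{c:rigid} \hfill

\noindent{\em(a)} For $\eta\neq\lambda$ we have $\Hom(\CA_{\lambda,\eta},\CF)=0$.

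\smallskip

\noindent{\em(b)} For $\nu\leq\lambda$, the spaces $\Maps(\CA_\nu,\CF)$ and $\Maps(\CA_\nu,\CA_\lambda)$ are discrete, and $c$ identifies each of
them with $\sfe$.
\end{cor}

\begin{proof}
In (a), the source vanishes on $Y^\circ_\lambda$, so Lemma~\ref{l:rigid} applies. In (b), source and target both restrict to $\omega$ on $Y^\circ_\nu$.
So the same lemma shows that negative Exts vanish and that $c$ is injective. The value $1$ is attained, by Corollary~\ref{c:trace}
and by $\tau_{\nu,\lambda}$ respectively.
\end{proof}

\sssec{}

Let $\phi_\lambda:\CA_\lambda\to\CF$ be the map with $c(\phi_\lambda)=1$. Since $c(\tau_{\nu,\lambda})=1$, we have
$\phi_\lambda\circ\tau_{\nu,\lambda}=\phi_\nu$, and
$$\Maps(\ICs,\CF)\simeq\lim_\lambda\,\Maps(\CA_\lambda,\CF)\simeq\sfe.$$
This proves that the map $\phi$ of Theorem~\ref{t:main} exists and is unique.

\ssec{Reduction to a splitting}

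\sssec{}

The following will be proved in Sect.~\ref{s:split}.

\begin{prop} \label{p:split}
For every $\nu\in\Lambda^+$ there is $\lambda\geq\nu$ such that $\phi_\lambda|_{Y_\nu}:\CA_\lambda|_{Y_\nu}\to\CF|_{Y_\nu}$
has a right inverse.
\end{prop}

\sssec{Proof of Theorem~\ref{t:main}}

Let $\CF_\nu$ be $\CF|_{Y_\nu}$ extended by zero to $\Sb$, and let $\epsilon_\nu:\CF_\nu\to\CF$ be the counit.
A map to $\CF$ from an object supported on $Y_\nu$ factors uniquely through $\epsilon_\nu$. In particular, we can write
$\phi_\nu=\epsilon_\nu\circ\phi'_\nu$.

Proposition~\ref{p:split} gives a map $\psi:\CF_\nu\to\CA_\lambda$ satisfying the first of the identities
\begin{equation} \label{e:interleave}
\phi_\lambda\circ\psi=\epsilon_\nu,\qquad \psi\circ\phi'_\nu=\tau_{\nu,\lambda}.
\end{equation}
The second follows from it. Indeed, $\phi_\lambda\circ\psi\circ\phi'_\nu=\phi_\nu$ forces $c(\psi\circ\phi'_\nu)=1$, and
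Corollary~\ref{c:rigid}(b) applies.

The category $\Shv(\Sb)$ is generated by compact objects $\CK$, each supported on some $Y_\nu$. So it suffices to show that, for such $\CK$, the map
$$\Hom(\CK,\ICs)=\colim_\nu\,\Hom(\CK,\CA_\nu)\to\Hom(\CK,\CF)$$
is bijective. Take $\nu$ so large that $\CK$ is supported on $Y_\nu$. Any map $\CK\to\CF$ factors through $\epsilon_\nu$, and hence through $\phi_\lambda$,
by the first identity in \eqref{e:interleave}. If $u:\CK\to\CA_\nu$ satisfies $\phi_\nu\circ u=0$, then $\phi'_\nu\circ u=0$, and hence
$\tau_{\nu,\lambda}\circ u=0$, by the second. \qed

\section{Construction of the splitting} \label{s:split}

\ssec{Local sections}

\sssec{}

For $m\geq1$, the Beilinson--Drinfeld Grassmannian over the symmetric power $X^{(m)}$ classifies an effective divisor $D$ of degree $m$, a $G$-bundle on $X$,
and a trivialization of it on $X-D$. It is ind-projective (see \cite[Sect.~3.1]{Zhu}). Let $\Sb_m$ be the closed locus where the sections
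$\kappa^{\check\lambda}$ given by the highest weight vectors are regular on $X$. As in Sect.~\ref{sss:strata}, we have a map
$$\Pi:\Sb_m\to\BunNb.$$
The fiber of $\Sb_m$ over $D$ is a product of copies of $\Sb$, one for each point in the support of $D$. Let $\iota:\Sb\to\Sb_m$ be the inclusion of
the fiber over $m\cdot x$, so that $\Pi\circ\iota=\pi$.

\begin{lem} \label{l:section}
Let $\nu\in\Lambda^+$. There exist $m\geq1$, a variety $U$, and a commutative diagram
$$
\begin{CD}
Y' @>>> U \\
@V{a}VV @VV{\sigma}V \\
Y_\nu @>{\iota}>> \Sb_m
\end{CD}
$$
in which $a$ is a torsor under a vector bundle and $\Pi\circ\sigma:U\to\BunNb$ is smooth.
\end{lem}

\begin{proof}
Factor $\pi:Y_\nu\to\BunNb$ through $U_0$ as in Lemma~\ref{l:chart}. Choose a torsor $U\to U_0$ under a vector bundle, with $U$ affine, and
let $Y'\subset U$ be the preimage of $Y_\nu$; it is closed. The smooth map $U\to\BunNb$ corresponds to a pair $(\CP,\kappa)$ on $U\times X$.
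Let $R\subset U\times X$ be the closed locus where $\kappa$ does not land in $G/N$.

\medskip

We first find a divisor containing $R$. The scheme $R\cap(Y'\times X)$ is supported on $Y'\times\{x\}$. So for $m$ large, the canonical section $1$ of
$\CO(mx)$ vanishes on it. Then the sections $0$ on $R$ and $1$ on $Y'\times X$ glue to a section of $\CO(mx)$ on the scheme-theoretic union.
By Serre vanishing, for $m$ large this section extends to
$$f\in H^0(U\times X,\CO(mx))=\CO(U)\otimes H^0(X,\CO(mx)).$$
Choose a linear form $\chi$ on $H^0(X,\CO(mx))$ with $\chi(1)=1$. Replace $U$ by the affine open subset $\chi(f)\neq0$, which contains $Y'$.
Now $D:=\{f=0\}$ is a relative effective divisor of degree $m$. It contains $R$, and equals $m\cdot x$ over $Y'$.

\medskip

The complement $W$ of $D$ in $U\times X$ is affine, since $\CO(mx)$ is ample. On $W$, the pair $(\CP,\kappa)$ is an $N$-bundle, so it has a trivialization.
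On the closed subscheme $Y'\times(X-x)\subset W$ it has a second one, coming from $Y'\to\Sb$. The two differ by a map $Y'\times(X-x)\to N$.
This map extends to $W$, because $N$ is an affine space. So we can make the two trivializations agree.
The divisor $D$, the bundle $\CP$ and this trivialization define $\sigma$.
\end{proof}

\ssec{The convolution family}

\sssec{}

Fix $m\geq1$ and $\xi\in\Lambda^+$, and put $\lambda=m\xi$. Let $\Conv$ classify points $(x_1,\dots,x_m)\in X^m$ together with chains of $G$-bundles
$$\CP_0\dashrightarrow\CP_1\dashrightarrow\dots\dashrightarrow\CP_m.$$
Here $\CP_0$ is the modification of the trivial bundle along $D=x_1+\dots+x_m$ by $h^{-\xi}$, where $h$ is a local equation of $D$. The
$i$-th arrow is an isomorphism on $X-x_i$ whose relative position at $x_i$ lies in $\Grb^\xi$.

Thus $\Conv$ is an iterated $\Grb^\xi$-bundle over $X^m$. It is a projective variety, \'etale-locally isomorphic over $X^m$ to
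$X^m\times(\Grb^\xi)^m$.

\sssec{}

The bundle $\CP_m$ is trivialized off $D$. If $D=\sum_z m_z\cdot z$, it defines at $z$ a point of $Y_{m_z\xi}$. So we have a proper map
$$r:\Conv\to\Sb_m.$$
A modification of type $m_z\xi$ is a composite of $m_z$ modifications of type exactly $\xi$. Hence:

\medskip

\noindent$(\ast)$ \emph{A geometric point of $\Sb_m$ over $\sum_z m_z\cdot z$ whose components lie in $Y^\circ_{m_z\xi}$
is the image of a point of the smooth locus of $\Conv$.}

\medskip

The only point of $X^m$ over $m\cdot x$ is $(x,\dots,x)$. By the local product structure, $\CI_\Conv$ restricts to the sheaf $\CI$ of the fiber over this point.
So base change and (MV2) give
\begin{equation} \label{e:conv}
\iota^!r_*(\CI_\Conv)\simeq t^{-\lambda}\cdot(\CI_{\Grb^\xi})^{\star m}\simeq\CA_\lambda\oplus\CA',
\end{equation}
where $\CA'$ is a direct sum of objects $\CA_{\lambda,\eta}$ with $\eta\neq\lambda$.

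\ssec{Proof of Proposition~\ref{p:split}}

\sssec{}

Take $m$, $U$, $\sigma$ and $a$ from Lemma~\ref{l:section}. Let $K$ be an algebraic closure of the function field of $U$, and $y\in U(K)$ the
generic point. Since $\Pi\circ\sigma$ is smooth, it sends $y$ into $\Bun_N$. So all components of $\sigma(y)$ lie in $S^0$.

By Sect.~\ref{sss:Y} and $(\ast)$, for large $\xi\geq\nu$ we have $\sigma(y)=r(y')$, with $y'$ a $K$-point of the smooth locus of $\Conv$.
Fix such a $\xi$; then $\lambda=m\xi\geq\nu$. Let $U'$ be the closure of the image of $(y,y')$ in $U\times\Conv$. We get a commutative diagram
$$
\begin{CD}
U' @>{\sigma'}>> \Conv @. \\
@V{p}VV @VV{r}V @. \\
U @>{\sigma}>> \Sb_m @>{\Pi}>> \BunNb.
\end{CD}
$$
Here $p$ is an alteration, because $\Conv$ is projective and the function field of $U'$ lies in $K$. The maps $\sigma'$, $\Pi\circ r$ and their
composite are admissible.

\sssec{}

By Corollary~\ref{c:trace}, the map $\Pi\circ r$ has a trace. By adjunction, view it as a map
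$$\Phi:r_*(\CI_\Conv)\to\Pi^!(\CI_{\BunNb}).$$
Since $\Pi\circ\sigma$ is smooth, the target of $\sigma^!(\Phi)$ is $\CI_U$. Choose a trace for $\sigma'$, by Proposition~\ref{p:trace}, and form the composite
$$\CI_{U'}\to(\sigma')^!(\CI_\Conv)\xrightarrow{\ \mathrm{unit}\ }(\sigma')^!r^!r_*(\CI_\Conv)=p^!\sigma^!r_*(\CI_\Conv)
\xrightarrow{\ p^!\sigma^!(\Phi)\ }p^!(\CI_U).$$
This is the composite of the two traces, so it is a trace for $p$. Its adjoint factors as
$$p_*(\CI_{U'})\to\sigma^!r_*(\CI_\Conv)\xrightarrow{\ \sigma^!(\Phi)\ }\CI_U,$$
and has a right inverse by Lemma~\ref{l:alteration}. Therefore $\sigma^!(\Phi)$ has a right inverse.

\sssec{}

Restricting to $Y'$, we see that $a^!(\iota^!(\Phi)|_{Y_\nu})$ has a right inverse. The functor $a^!$ is fully faithful, because $a$ is a
Zariski-locally trivial fibration in affine spaces. So $\iota^!(\Phi)|_{Y_\nu}$ has a right inverse.

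By \eqref{e:conv}, $\iota^!(\Phi)$ is a map $\CA_\lambda\oplus\CA'\to\CF$. By Corollary~\ref{c:rigid}, it is zero on $\CA'$ and a
scalar multiple of $\phi_\lambda$ on $\CA_\lambda$. Hence it factors through $\phi_\lambda$, and $\phi_\lambda|_{Y_\nu}$ has a right inverse. \qed

\end{document}
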